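\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\wo}[1]{w_{\circ,#1}}
\newcommand{\woo}{w_{\circ}}
\newcommand{\Inv}{\mathbf{N}}
\newcommand{\Root}{\mathbf{R}}
\newcommand{\Asc}{\mathbf{A}}
\newcommand{\Cox}{\mathcal{P}_W}
\newcommand{\Dav}{\mathcal{D}_W}
\newcommand{\up}{\pi^{\uparrow}}
\newcommand{\down}{\pi_{\downarrow}}
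\newcommand{\Up}{\Pi^{\uparrow}}
\newcommand{\Down}{\Pi_{\downarrow}}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{The facial weak order by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Dermenjian, C.~Hohlweg and V.~Pilaud proved that the facial weak order of a finite Coxeter group can be read on the endpoints of the parabolic cosets, and that it is a lattice. We obtain both theorems, with the formulas for meets and joins, from one short induction that raises any common lower bound of two cosets to their meet. The argument uses only the meet of the weak order and the sign of a linear form, and it covers the Davis complex of an infinite Coxeter group. We also give a direct proof that the lattice congruences of the weak order extend to the facial weak order.

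\medskip
\noindent
\textsc{keywords.} Coxeter groups $\cdot$ weak order $\cdot$ parabolic cosets $\cdot$ permutahedra $\cdot$ lattice congruences.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}
\label{sec:intro}

The weak order of a Coxeter system~$(W,S)$ compares two elements of~$W$ by inclusion of their inversion sets. By a theorem of A.~Bj\"orner~\cite{Bjorner}, any two elements have a meet, and the order is a lattice when~$W$ is finite. In that case the elements of~$W$ label the vertices of the permutahedron, while the standard parabolic cosets label all of its faces.

The \defn{facial weak order} is an order on these cosets, generated by two kinds of local moves. It is due to D.~Krob, M.~Latapy, J.-C.~Novelli, H.-D.~Phan and S.~Schwer~\cite{KLNPS} in type~$A$, where they showed that it is a lattice, and to P.~Palacios and M.~Ronco~\cite{PR} in all finite types. The lattice property in all finite types is the main theorem of A.~Dermenjian, C.~Hohlweg and V.~Pilaud~\cite{DHP}. Their proof has two stages. They first show that the moves generate the \emph{endpoint order}, which compares the minima and the maxima of two cosets. They then construct meets in the endpoint order, using reduced words and Deodhar's Lemma.

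The lattice property has since been proved in wider settings. A.~Dermenjian, C.~Hohlweg, T.~McConville and V.~Pilaud~\cite{DHMP} treat central hyperplane arrangements, by determining the cover relations and applying the local criterion of~\cite[Lemma~2.1]{BEZ}. E.~Hanson~\cite{Hanson} introduces the endpoint order on the binuclear intervals of a lattice and treats the torsion classes of $\tau$-tilting finite algebras. A.~Li and S.~Wang treat affine arrangements~\cite[Theorem~16.3]{LW}, and give a short argument for the binuclear intervals of a semidistributive lattice~\cite[Corollary~19.3]{LW}. These two results concern the endpoint order, so they replace the second stage and leave the first one to be done. The short argument also takes as input the semidistributivity of the weak order and the identification of its binuclear intervals with the parabolic cosets.

Our point is that the second stage can be dropped. To go from a coset~$H$ to a larger coset~$F$, one picks a simple reflection~$s$ leading from the minimum of~$H$ towards the minimum of~$F$, and applies moves that depend on~$H$ and~$s$ but \emph{not on~$F$}. The same moves therefore serve for two targets~$F$ and~$G$, as long as~$s$ leads towards the meet of their minima. Repeating them brings every common lower bound of~$F$ and~$G$ to the same coset. This gives the lattice property, and the first stage is the special case~$F = G$. In this way we prove:
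\begin{enumerate}
\item the characterizations of the facial weak order by endpoints and by root inversion sets (Theorem~\ref{thm:characterizations}, which is~\cite[Theorem~3.14]{DHP});
\item the lattice property, with the formulas for meets and joins (Theorem~\ref{thm:lattice}, which is~\cite[Theorem~3.19]{DHP});
\item the existence of meets on the Davis complex (Theorem~\ref{thm:Davis}, which is~\cite[Theorem~3.30]{DHP}).
\end{enumerate}
The whole work is in Lemmas~\ref{lem:form} and~\ref{lem:step} and Proposition~\ref{prop:climb}. It needs neither Deodhar's Lemma, nor semidistributivity, nor a local lattice criterion. In Section~\ref{sec:quotients} we add a proof that congruences extend (Theorem~\ref{thm:congruence}, which is~\cite[Theorem~4.11 and Proposition~4.12]{DHP}), with no induction and no analysis of rank two cosets. We do not revisit the applications of~\cite{DHP} to fans and associahedra.

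No result of~\cite{DHP} is assumed, but two of our ingredients come from there. The linear form of Lemma~\ref{lem:form} appears in~\cite[Corollary~3.9]{DHP}, and Lemma~\ref{lem:step} merges the two convexity arguments in the proof of~\cite[Theorem~3.14]{DHP}. Our contribution is to run this step against two targets at once. We have compared our work with the statement of~\cite[Theorem~16.3]{LW} but not with its proof, and claim no priority over ideas that it may contain.


\section{Preliminaries}
\label{sec:preliminaries}

This section collects the textbook facts that we use, see~\cite[Chapters~2--4]{BB} and~\cite[Chapters~1 and~5]{Humphreys}. The Coxeter system~$(W,S)$ has finite rank, and~$W$ may be infinite unless we say otherwise.

\subsection{Roots and weak order}

The group~$W$ acts on a real vector space with basis~$\Delta = \set{\alpha_s}{s \in S}$, and has root system~$\Phi = \Phi^+ \sqcup \Phi^-$. The roots of~$\Phi^+$ have nonnegative coordinates in the basis~$\Delta$, and~$\Phi^- = -\Phi^+$. We have~$\ell(ws) > \ell(w)$ exactly when~$w(\alpha_s) \in \Phi^+$. The \defn{inversion set}~$\Inv(w) = \Phi^+ \cap w(\Phi^-)$ has~$\ell(w)$ elements and determines~$w$. Moreover,
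\[
\Inv(uv) = \Inv(u) \sqcup u\big(\Inv(v)\big) \qquad \text{whenever } \ell(uv) = \ell(u) + \ell(v).
\]
The \defn{weak order} is given by
\[
u \le v \iff \ell(u) + \ell(u^{-1}v) = \ell(v) \iff \Inv(u) \subseteq \Inv(v).
\]
Its cover relations are the pairs~$w < ws$ with~$s \in S$. Any two elements have a meet, see~\cite{Bjorner} or~\cite[Theorem~3.2.1]{BB}. If~$W$ is finite with longest element~$\woo$, the weak order is a lattice and~$w \mapsto \woo w$ is an anti-automorphism.

Let~$D_L(w) = \set{s \in S}{\alpha_s \in \Inv(w)}$ be the left descent set of~$w$. For~$a \le u$, the \defn{ascents of~$a$ towards~$u$} form the set
\[
\Asc(a,u) = D_L(a^{-1}u) = \set{s \in S}{a(\alpha_s) \in \Inv(u)} = \set{s \in S}{a < as \le u}.
\]
The three descriptions agree by the formula for~$\Inv(uv)$. This set grows with~$u$, and it is nonempty when~$a < u$.

\subsection{Parabolic cosets}

For~$I \subseteq S$, let~$W_I$ be the subgroup generated by~$I$. Its root system~$\Phi_I$ consists of the roots in the span of~$\Delta_I = \set{\alpha_s}{s \in I}$, and we put~$\Phi_I^\pm = \Phi_I \cap \Phi^\pm$. The group~$W_I$ is finite if and only if~$\Phi_I^+$ is. Its longest element~$\wo{I}$ is then an involution, with~$\Inv(\wo{I}) = \Phi_I^+$ and~$\wo{I} I \wo{I} = I$.

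The shortest representatives of the cosets in~$W/W_I$ form the set
\[
W^I = \set{x \in W}{x(\Delta_I) \subseteq \Phi^+},
\]
and~$\ell(xv) = \ell(x) + \ell(v)$ for~$x \in W^I$ and~$v \in W_I$. In this paper, a \defn{coset} is a set~$F = xW_I$ with~$W_I$ finite, and we choose~$x \in W^I$ unless we say otherwise. It is the weak order interval from~$\min F = x$ to~$\max F = x\wo{I}$, and
\begin{equation}
\label{eq:top}
\Inv(x\wo{I}) = \Inv(x) \sqcup x(\Phi_I^+), \qquad \Asc(x, x\wo{I}) = I.
\end{equation}
The cosets form the \defn{Davis complex}~$\Dav$. For finite~$W$, this is the whole \defn{Coxeter complex}~$\Cox$. We keep throughout the notation
\[
F = xW_I, \quad X = x\wo{I} \qquad\text{and}\qquad G = yW_J, \quad Y = y\wo{J}.
\]


\section{The facial weak order on parabolic cosets}
\label{sec:facial}

We start from the original definition.

\begin{definition}[\cite{KLNPS, PR}]
\label{def:facial}
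The \defn{facial weak order}~$\le$ is the reflexive and transitive closure of the following \defn{moves} between cosets:
\begin{align*}
\text{(1)}\qquad xW_I & \to xW_{I \cup \{s\}} && \text{for } s \notin I \text{ with } x \in W^{I \cup \{s\}}, \\
\text{(2)}\qquad xW_I & \to x\wo{I}\wo{I \ssm \{s\}}W_{I \ssm \{s\}} && \text{for } s \in I.
\end{align*}
The \defn{endpoint order} is defined by~$F \preccurlyeq G$ when~$x \le y$ and~$X \le Y$.
\end{definition}

A move~(1) enlarges a coset and keeps its minimum, while a move~(2) shrinks a coset and keeps its maximum. Hence~$F \le G$ implies~$F \preccurlyeq G$.

\subsection{The linear form of a coset}

For a vector~$\gamma$, let~$\psi_F(\gamma)$ be the sum of the coordinates of~$x^{-1}(\gamma)$ on the simple roots~$\alpha_s$ with~$s \notin I$. The \defn{root inversion set} of~$F$, defined in~\cite{DHP}, is
\[
\Root(F) = x(\Phi^- \cup \Phi_I^+) = \set{\gamma \in \Phi}{\psi_F(\gamma) \le 0}.
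\]
The sign of~$\psi_F$ detects both endpoints of~$F$.

\begin{lemma}
\label{lem:form}
For any~$\gamma \in \Phi^+$, we have
\[
\gamma \in \Inv(x) \iff \psi_F(\gamma) < 0
\qquad\text{and}\qquad
\gamma \in \Inv(X) \iff \psi_F(\gamma) \le 0.
\]
\end{lemma}

\begin{proof}
Since~$x(\Phi_I^-) \subseteq \Phi^-$, the root~$x^{-1}(\gamma)$ is not in~$\Phi_I^-$. So~$\psi_F(\gamma)$ is negative exactly when~$x^{-1}(\gamma) \in \Phi^-$, and zero exactly when~$x^{-1}(\gamma) \in \Phi_I^+$. Now apply~\eqref{eq:top}.
\end{proof}

\subsection{Climbing towards cosets}

Let~$aW_L$ be a coset and~$s \in L$. We write~$(aW_L)^s$ for the result of the move~(2) that deletes the generator~$\wo{L} s \wo{L}$ from~$L$. Its maximum is~$a\wo{L}$ and its minimum is~$b = a\wo{L \ssm \{s\}}\wo{L}$. For~$\gamma \in \Phi_L^+$, the root~$\wo{L}\wo{L \ssm \{s\}}(\gamma)$ is negative exactly when~$\gamma \notin \Phi_{L \ssm \{s\}}^+$. Therefore
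\begin{equation}
\label{eq:facet}
\Inv(b) = \Inv(a) \sqcup a\big( \Phi_L^+ \ssm \Phi_{L \ssm \{s\}}^+ \big), \qquad\text{and in particular } a < b.
\end{equation}

\begin{lemma}
\label{lem:step}
Consider a coset~$F$, an element~$a \le x$ and a subset~$L \subseteq \Asc(a,X)$.
\begin{enumerate}[(i)]
\item We have~$a \in W^L$, the group~$W_L$ is finite, and~$aW_L \preccurlyeq F$.
\item If~$s \in L \cap \Asc(a,x)$, then~$(aW_L)^s \preccurlyeq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots of~$a(\Delta_L)$ lie in~$\Inv(X)$, so they are positive and~$\psi_F \le 0$ on them. The same then holds for their nonnegative combinations, so that~$a(\Phi_L^+) \subseteq \Inv(X)$ by Lemma~\ref{lem:form}. Thus~$a \in W^L$, the set~$\Phi_L^+$ is finite, and~$a\wo{L} \le X$ by~\eqref{eq:top}. This is~(i).

In~(ii) we also have~$\psi_F(a(\alpha_s)) < 0$. A root of~$a(\Phi_L^+ \ssm \Phi_{L \ssm \{s\}}^+)$ involves~$a(\alpha_s)$ with a positive coefficient, so~$\psi_F$ is negative on it and it lies in~$\Inv(x)$. By~\eqref{eq:facet}, the minimum of~$(aW_L)^s$ is below~$x$. Its maximum~$a\wo{L}$ is below~$X$ by~(i).
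\end{proof}

The coset~$(aW_L)^s$ does not depend on~$F$. We can thus apply the lemma to two cosets simultaneously.

\begin{proposition}
\label{prop:climb}
For two cosets~$F$ and~$G$, put
\[
z = x \meet y, \qquad Z = X \meet Y \qquad\text{and}\qquad M = zW_{\Asc(z,Z)}.
\]
Then~$M$ is a coset with~$M \preccurlyeq F$ and~$M \preccurlyeq G$. Moreover, from any coset~$H$ with~$H \preccurlyeq F$ and~$H \preccurlyeq G$, some sequence of moves leads to~$M$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:step}\,(i). For the second, write~$H = aW_K$. Then~$a \le z$ and~$a\wo{K} \le Z$, so that~$K \subseteq \Asc(a,Z)$. We use induction on~$\ell(z) - \ell(a)$.

If~$a = z$, we reach~$M$ by moves~(1), adding the elements of~$\Asc(z,Z) \ssm K$ one at a time.

If~$a < z$, choose~$s \in \Asc(a,z)$ and let~$L = K \cup \{s\} \subseteq \Asc(a,Z)$. Lemma~\ref{lem:step} applies to~$a$, $L$, $s$ for both~$F$ and~$G$. It shows that~$aW_L$ is a coset with minimum~$a$, and that~$H' = (aW_L)^s$ satisfies~$H' \preccurlyeq F$ and~$H' \preccurlyeq G$. At most one move~(1) leads from~$H$ to~$aW_L$, and a move~(2) then leads to~$H'$. Since~$\min H' > a$ by~\eqref{eq:facet}, the induction hypothesis takes us from~$H'$ to~$M$.
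\end{proof}

\begin{example}
Let~$W$ be of type~$A_3$ with generators~$r,s,t$, where~$r$ and~$t$ commute. Take~$F = tsrW_{\{s,t\}}$ and~$G = \{rts\}$, as in~\cite[Example~3.20]{DHP}. Here~$z = t$, $Z = rts$ and~$M = tW_{\{r\}}$. Start from~$H = W_{\{r\}}$. The only ascent of~$e$ towards~$z$ is~$t$, and the proof produces the moves~$W_{\{r\}} \to W_{\{r,t\}} \to tW_{\{r\}}$.
\end{example}

\subsection{Characterizations and lattice property}

We now read off the two theorems. The first one is the case~$F = G$ of Proposition~\ref{prop:climb}.

\begin{theorem}
\label{thm:characterizations}
For two cosets~$F = xW_I$ and~$G = yW_J$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F \le G$ in the facial weak order,
\item $\Root(F) \ssm \Root(G) \subseteq \Phi^-$ and~$\Root(G) \ssm \Root(F) \subseteq \Phi^+$,
\item $x \le y$ and~$x\wo{I} \le y\wo{J}$.
\end{enumerate}
\end{theorem}

\begin{proof}
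We saw that (i) implies (iii). Conversely, Proposition~\ref{prop:climb} for the pair~$(G,G)$ has~$M = G$ by~\eqref{eq:top}, so~$F \preccurlyeq G$ implies~$F \le G$. Finally, Lemma~\ref{lem:form} gives
\[
\Root(F) \cap \Phi^+ = \Inv(X) \qquad\text{and}\qquad \Root(F) \cap \Phi^- = -\big( \Phi^+ \ssm \Inv(x) \big).
\]
The two inclusions in~(ii) thus say that~$\Inv(X) \subseteq \Inv(Y)$ and~$\Inv(x) \subseteq \Inv(y)$.
\end{proof}

\begin{remark}
The moves are exactly the cover relations. Indeed, if~$F \to G$ is a move and~$F \le H \le G$, then~$H$ has the endpoint common to~$F$ and~$G$, and lies between them for inclusion. As~$I$ and~$J$ differ by one element, $H$ is~$F$ or~$G$.
\end{remark}

\begin{theorem}
\label{thm:lattice}
If~$W$ is finite, then~$(\Cox, \le)$ is a lattice, with
\begin{align*}
xW_I \meet yW_J & = z_\meet W_{K_\meet}, & z_\meet & = x \meet y, & K_\meet & = D_L\big( z_\meet^{-1} (x\wo{I} \meet y\wo{J}) \big), \\
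xW_I \join yW_J & = z_\join W_{K_\join}, & z_\join & = x\wo{I} \join y\wo{J}, & K_\join & = D_L\big( z_\join^{-1} (x \join y) \big).
\end{align*}
Here~$z_\meet$ is the minimum of the meet, while~$z_\join$ is the maximum of the join. The one-element cosets form a sublattice isomorphic to the weak order.
\end{theorem}

\begin{proof}
Since~$\le$ and~$\preccurlyeq$ coincide, Proposition~\ref{prop:climb} says that~$M = z_\meet W_{K_\meet}$ is the meet of~$F$ and~$G$.

Left multiplication by~$\woo$ reverses the weak order and sends~$F$ to the coset with minimum~$\woo X$ and maximum~$\woo x$. It is thus an anti-automorphism of~$(\Cox, \le)$, and~$F \join G = \woo (\woo F \meet \woo G)$. The formula for the join follows from that for the meet, because~$\woo X \meet \woo Y = \woo z_\join$ and~$\woo x \meet \woo y = \woo (x \join y)$.

The last claim holds since~$K_\meet = K_\join = \varnothing$ when~$I = J = \varnothing$.
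\end{proof}

\subsection{Infinite Coxeter groups}

In~\cite{DHP}, the facial weak order on the Davis complex is defined to be the endpoint order. Proposition~\ref{prop:climb} and Theorem~\ref{thm:characterizations} were proved without assuming that~$W$ is finite, so they give the following statement.

\begin{theorem}
\label{thm:Davis}
For any Coxeter system, $(\Dav, \preccurlyeq)$ is a meet-semilattice, whose meet is given by the first formula of Theorem~\ref{thm:lattice}. Its cover relations are the moves of Definition~\ref{def:facial}.
\end{theorem}


\section{Extending lattice congruences}
\label{sec:quotients}

In this section~$W$ is finite and~$\equiv$ is a \defn{lattice congruence} of the weak order, that is, an equivalence relation compatible with meets and joins. Its classes are intervals, and the maps~$\up$ and~$\down$ that send an element to the top and to the bottom of its class are order preserving, see~\cite{Reading}. Following~\cite{DHP}, we define a relation on~$\Cox$ by
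\[
F \approx G \iff x \equiv y \text{ and } X \equiv Y.
\]

\subsection{Cosets based at the top of a class}

Lemma~\ref{lem:step}\,(i), applied to one-element cosets, shows that~$a\wo{L} \le u$ whenever~$a \le u$ and~$L \subseteq \Asc(a,u)$. In other words, every coset~$aW_L$ satisfies
\begin{equation}
\label{eq:join}
a\wo{L} = a \join \bigvee_{t \in L} at.
\end{equation}
The next two lemmas need nothing else about cosets. The first one plays the role of~\cite[Lemmas~4.6 and~4.7]{DHP}.

\begin{lemma}
\label{lem:lift}
For any coset~$F$, there is a coset~$F' \approx F$ with minimum~$\up(x)$.
\end{lemma}

\begin{proof}
Put~$p = \up(x)$, and let~$t \in I$ with~$xt \not\equiv x$. Then~$p \join xt \equiv xt \not\equiv p$, so we can choose~$t' \in \Asc(p, p \join xt)$. We get
\[
pt' = pt' \meet (p \join xt) \equiv pt' \meet xt \in \{x, xt\}.
\]
As~$p$ is the top of its class, $pt' \not\equiv x$, and hence~$pt' \equiv xt$. Let~$I'$ be the set of the chosen elements~$t'$, so that~$p \in W^{I'}$. The remaining elements~$xt$ with~$t \in I$ are congruent to~$p$, so~\eqref{eq:join} gives~$p\wo{I'} \equiv x\wo{I}$. Take~$F' = pW_{I'}$.
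\end{proof}

\begin{lemma}
\label{lem:dominate}
Suppose that~$x = \up(x)$. Then any coset~$H = aW_K$ with~$a \le x$ and~$a\wo{K} \le \up(X)$ satisfies~$H \le F$.
\end{lemma}

\begin{proof}
For~$t \in K$, we have~$at = at \meet \up(X) \equiv at \meet X \in \{a, at\}$. So either~$at \le X$, or~$at \equiv a$. In the second case, $at \le \up(a) \le \up(x) = x \le X$ as well. Hence~$a\wo{K} \le X$ by~\eqref{eq:join}.
\end{proof}

\subsection{The facial congruence and its projections}

The projections of~\cite{DHP} are
\[
\Up(F) = \up(x) \, W_{D_L(\up(x)^{-1} \up(X))}
\qquad\text{and}\qquad
\Down(F) = \down(X) \, W_{D_L(\down(X)^{-1} \down(x))},
\]
where the second coset is written with its maximum. They are the largest coset of~$[\up(x), \up(X)]$ through~$\up(x)$, and the largest coset of~$[\down(x), \down(X)]$ through~$\down(X)$.

\begin{theorem}
\label{thm:congruence}
The relation~$\approx$ is a lattice congruence of the facial weak order. The class of~$F$ has greatest element~$\Up(F)$ and least element~$\Down(F)$, and the maps~$\Up$ and~$\Down$ are order preserving.
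\end{theorem}

In particular, the fibers of both maps are the classes of~$\approx$, and we have the identities $\Up \circ \Up = \Up \circ \Down = \Up$ and~$\Down \circ \Down = \Down \circ \Up = \Down$.

\begin{proof}
We treat~$\Up$ and joins. The statements on~$\Down$ and meets follow by applying this case to the image of~$\equiv$ under~$w \mapsto \woo w$.

\para{The projection}
Let~$F' \approx F$ be given by Lemma~\ref{lem:lift}. By Lemma~\ref{lem:dominate} applied to~$F'$, it is the greatest of the cosets~$H$ such that
\begin{equation}
\label{eq:bounds}
\min H \le \up(x) \qquad\text{and}\qquad \max H \le \up(X).
\end{equation}
The coset~$\Up(F)$ satisfies~\eqref{eq:bounds}, contains~$F'$, and has the same minimum as~$F'$. Hence~$\Up(F) = F' \approx F$. Every~$H \approx F$ satisfies~\eqref{eq:bounds}, so~$\Up(F)$ is the greatest element of its class. The bounds in~\eqref{eq:bounds} increase with~$F$, so~$\Up$ is order preserving.

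\para{Compatibility with joins}
This last step is the usual one for order congruences, see~\cite{Reading}. Let~$F_1 \approx F_2$ and let~$G$ be any coset. Then~$\Up(F_2 \join G)$ is above~$G$, and above~$\Up(F_2) = \Up(F_1) \ge F_1$. It is thus above~$F_1 \join G$, and applying~$\Up$ yields~$\Up(F_1 \join G) \le \Up(F_2 \join G)$. By symmetry equality holds, so~$F_1 \join G \approx F_2 \join G$.
\end{proof}


\end{document}
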